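\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_{\ge0}}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hp}{\widehat\phi}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[A short proof of the semi-classical limit]{A short proof of the semi-classical limit of the spatially homogeneous quantum Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Lu and Pulvirenti proved that weak solutions of the homogeneous quantum Boltzmann equation converge to solutions of the Fokker--Planck--Landau equation as the Planck constant tends to zero. We give a short, self-contained proof of their theorems under the same hypotheses. We test the Boltzmann flux against the line integral of a vector field along the chord from the incoming to the outgoing velocities. One Taylor expansion, the Cauchy--Schwarz inequality and the Riesz representation theorem then give the weak projection gradient, the sharp entropy inequality and the limit equation. The same expansion, with a pointwise bound on the symmetrized cubic kernel, covers isotropic Fermi--Dirac and Bose--Einstein solutions.
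\end{abstract}
\maketitle

\section{Introduction}

The equation of Nordheim \cite{N} and Uehling--Uhlenbeck \cite{UU} describes a weakly coupled gas of fermions or bosons. When the Planck constant decreases, collisions become more frequent and each one transfers less momentum. One therefore expects a diffusion in velocity, governed by the Fokker--Planck--Landau equation. Benedetto and Pulvirenti \cite{BP} verified this for the collision operators acting on a fixed regular density. See \cite{GPTW} for a rate, and for a scaling that retains the quantum terms.

Convergence of solutions, for large data and all times, is due to He, Lu and Pulvirenti \cite{HLP}. Their principal theorem treats general solutions without statistics, and two further theorems treat isotropic solutions with statistics. The purpose of this paper is to give short proofs of all three. The statements are theirs, but none of their results is used in the proofs.

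\subsection{Setting of the problem}

\subsubsection{The equations}
For $v,v_*\in\R^3$ and $\omega\in\bS^2$, put
\[
u=v-v_*,\qquad k=(u\cdot\omega)\omega,\qquad v'=v-k,\qquad v_*'=v_*+k .
\]
We write $f_*=f(v_*)$, $f'=f(v')$ and $f_*'=f(v_*')$. With $\ep=2\pi\hbar$, the quantum Boltzmann equation is $\partial_tf=Q^\ep_\lambda(f)$, where
\begin{align*}
Q^\ep_\lambda(f)=\int_{\R^3\times\bS^2}B^\ep_\lambda\,\big[&f'f_*'(1+\lambda\ep^3f)(1+\lambda\ep^3f_*)\\
&-ff_*(1+\lambda\ep^3f')(1+\lambda\ep^3f_*')\big]\dd\omega\dd v_* .
\end{align*}
The kernel is $B^\ep_\lambda=|u\cdot\omega|\,\Phi^\ep_\lambda(|k|,|u-k|)$, with
\[
\Phi^\ep_\lambda(r_1,r_2)=\ep^{-4}\big[\hp(r_1/\ep)^2+\hp(r_2/\ep)^2+2\lambda\hp(r_1/\ep)\hp(r_2/\ep)\big].
\]
The cases $\lambda=0,-1,+1$ are called Eq.(MB), Eq.(FD) and Eq.(BE). The real function $\hp$ is the radial Fourier transform of the potential. We assume (A1) throughout, and (A2) only when $\lambda=\pm1$:
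\begin{itemize}
\item[(A1)] $\varrho(r):=2\pi r^3\hp(r)^2$ is a probability density on $(0,\infty)$.
\item[(A2)] $\hp\in C_b(\Rp)$ and $A_\phi:=\sup_{r\ge0}r|\hp(r)|<\infty$.
\end{itemize}
Let $n=u/|u|$, $\Pi=I-n\otimes n$ and $\tn=\nabla_v-\nabla_{v_*}$. The limit equation, Eq.(FPL), is
\[
\partial_tf=Q_L(f)=\nabla_v\cdot\int_{\R^3}\frac{\Pi\tn(ff_*)}{|u|}\dd v_* .
\]

\subsubsection{Entropy}
Let $H(f)=\int f\log f\dd v$. The entropy dissipation of Eq.(MB) is
\[
D^\ep(f)=\frac14\int_{\R^6\times\bS^2}B_0^\ep\,\Gamma(f'f_*',ff_*),\qquad \Gamma(a,b)=(a-b)\log\frac ab .
\]
Here $\Gamma(0,0)=0$, and $\Gamma=\infty$ if exactly one argument vanishes. We use two standard facts. First, for $f\ge0$,
\begin{equation}\label{ent}
\int f|\log f|\le H(f)+C\Big(1+\int|v|^2f\Big).
\end{equation}
Second, a set of densities on which $\int f(1+|v|^2+|\log f|)$ is bounded is relatively weakly compact in $L^1$, and $H$ is weakly sequentially lower semicontinuous on it.

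\subsection{Basic notations}
We write $X=(v,v_*)$, $X'=(v',v_*')$ and $w=v+v_*$. In the variables $(w,u)$ one has $\tn=2\nabla_u$. We set
\[
\Omega=(0,\infty)\times\{X\in\R^6:u\ne0\},\qquad \Omega_T=\Omega\cap\{t<T\}.
\]
The class $\mathcal F$ consists of the measurable $f(t,v)\ge0$ for which $\int f(1+|v|^2+|\log f|)\dd v$ is bounded on $t\ge0$. Narrow convergence of measures means convergence against bounded continuous functions. The constants in $C$ and $O(\cdot)$ are absolute unless a dependence is indicated. Differentials are omitted when they are clear.

\subsection{Main results, difficulties and strategy}

\subsubsection{From Eq.(MB) to Eq.(FPL)}
The notions of solution are those of \cite{HLP}.

\begin{definition}
A function $f\in\mathcal F$ is a \emph{weak solution of Eq.(MB)} if it has the following properties. It conserves mass, momentum and energy. It satisfies $H(f(t))+\int_0^tD^\ep(f(s))\dd s\le H(f(0))$ for all $t\ge0$. For each $\psi\in C_c^2(\R^3)$, the function $t\mapsto\int\psi f(t)$ is locally absolutely continuous on $[0,\infty)$, with derivative
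\[
(Q_0^\ep(f),\psi):=\frac14\int_{\R^6\times\bS^2}B_0^\ep\,(ff_*-f'f_*')(\psi'+\psi_*'-\psi-\psi_*).
\]
\end{definition}

\begin{definition}\label{wpg}
Let $\mathcal T$ be the set of $\Psi\in C_c([0,\infty)\times\R^6;\R^3)$ that vanish on $\{u=0\}$, are $C^1$ in $u$ for fixed $(t,w)$, and have bounded $u$-derivatives. A function $U\in L^1_{loc}([0,\infty)\times\R^6)$ has the \emph{weak projection gradient} $\Pi\tn U=V$ if $V\in L^1_{loc}([0,\infty)\times\R^6;\R^3)$, $V\perp u$, and
\begin{equation}\label{ibp}
\int\Psi\cdot V\dd X\dd t=-\int U\,\tn\cdot(\Pi\Psi)\dd X\dd t\qquad\text{for all }\Psi\in\mathcal T .
\end{equation}
\end{definition}

\begin{definition}
A function $f\in\mathcal F$ is an \emph{$H$-solution of Eq.(FPL)} if:
\begin{itemize}
\item[(i)] it conserves mass, momentum and energy;
\item[(ii)] $S=\sqrt{ff_*/|u|}$ has a weak projection gradient, and
\[
D_L(f(t)):=2\int_{\R^6}|\Pi\tn S|^2\dd X
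\]
is integrable over $(0,\infty)$;
\item[(iii)] $ff_*$ has a weak projection gradient, and for each $\psi\in C_c^2(\R^3)$ the function $t\mapsto\int\psi f(t)$ is locally absolutely continuous on $[0,\infty)$, with derivative
\[
(Q_L(f),\psi):=-\frac12\int_{\R^6}\frac{\nabla\psi(v)-\nabla\psi(v_*)}{|u|}\cdot\Pi\tn(ff_*)\dd X .
\]
\end{itemize}
\end{definition}

\begin{theorem}[From Eq.(MB) to Eq.(FPL)]\label{T1}
Assume {\rm(A1)}. Let $f^\ep$, $0<\ep\le\ep_0$, be weak solutions of Eq.(MB) whose initial data satisfy
\[
\sup_\ep\int f_0^\ep\,(1+|v|^2+|\log f_0^\ep|)\dd v<\infty .
\]
Every sequence $\ep_j\to0$ has a subsequence $\cE$ along which, for some $H$-solution $f$ of Eq.(FPL), all $T\ge0$ and all $\psi\in C_c^2(\R^3)$,
\begin{gather}
f^\ep(T)\rightharpoonup f(T)\quad\text{weakly in }L^1(\R^3),\label{c1}\\
\int_0^T(Q_0^\ep(f^\ep),\psi)\dd t\to\int_0^T(Q_L(f),\psi)\dd t,\label{c2}\\
H(f(T))+\int_0^TD_L(f(t))\dd t\le\liminf_{\cE\ni\ep\to0}H(f_0^\ep).\label{c3}
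\end{gather}
Suppose in addition that $|f_0^\ep-f_0|(1+\log^+|f_0^\ep-f_0|)\to0$ in $L^1$, for some $f_0\ge0$ of finite mass, energy and entropy. Then $f(0)=f_0$, and \eqref{c3} holds with $H(f_0)$ on the right.
\end{theorem}

There are two difficulties. The convergence \eqref{c1} is only weak, so one cannot pass to the limit in $\sqrt{f^\ep f_*^\ep}$. Moreover, $ff_*/|u|$ is not known to be integrable near $u=0$. In \cite{HLP} this function is regularized, its difference quotients are shown to be weakly compact on an auxiliary measure space, and their limit is identified through a characterization of the projection gradient by integrals over circles. A convexity argument and the removal of the regularization follow.

We instead keep all derivatives on the test function. To a vector field $\Xi(X)$ we attach its line integral $\Delta_\Xi$ from $X$ to $X'$, and we pair $\Delta_\Xi$ with the flux $B^\ep_0(ff_*-f'f_*')$.

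$\bullet$ The pairing is bounded by the square root of the dissipation times a norm of $\Xi$. The square of this norm is \emph{linear} in $ff_*$, so it passes to weak limits.

$\bullet$ If $\Xi$ is supported away from $u=0$, the pairing itself passes to the limit. The Riesz theorem then produces the projection gradient, with the sharp constant.

$\bullet$ These fields are dense for the limit norm, and the weak form of Eq.(MB) is the case $\Xi=\nabla\psi(v)-\nabla\psi(v_*)$. So the limit equation follows by density, with no separate study of the singularity.

Several ingredients are borrowed. Controlling the weak form by the dissipation through the Cauchy--Schwarz inequality is Villani's idea \cite{V}, and we use it in the same elementary form as \cite{HLP}. Dual descriptions of Fisher information and the accompanying Hilbert space arguments are classical; see \cite{O,AGS}. The closest use of duality is by Carrillo, Delgadino and Wu \cite{CDW} for the grazing collision limit, extended in \cite{DGH}. In \cite{CDW} the dissipation is tested against $\sqrt{ff_*}$, and strong compactness is drawn from an angular singularity of the kernel. Assumption (A1) guarantees no such singularity, and our argument needs no strong compactness.

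\subsubsection{From Eq.(FD) or Eq.(BE) to Eq.(FPL)}
Isotropic states are described by measures in the energy variable $x=|v|^2/2$. A density $f(x)$ corresponds to $\mathrm dF=f(x)\sqrt x\dd x$. For $x,y,z>0$ put
\[
x_*=(y+z-x)_+,\qquad I(x,y)=\big[\,|\sqrt x-\sqrt y|,\ \sqrt x+\sqrt y\,\big].
\]
For $\Phi\in C_b(\Rp^2)$, let $W_\Phi(x,y,z)=0$ if $x_*=0$. Otherwise let
\begin{gather*}
W_\Phi(x,y,z)=\frac{4\pi}{\sqrt{xyz}}\int_{I(x,y)\cap I(x_*,z)}\int_0^{2\pi}\Phi(\sqrt2s,\sqrt2Y)\dd\vartheta\dd s,\\
Y=\big|\sqrt{z-\beta^2}+e^{i\vartheta}\sqrt{x-\beta^2}\big|,\qquad \beta=\frac{x-y+s^2}{2s}.
\end{gather*}
For $\vp\in C_c^2(\Rp)$, define $\Delta\vp=\vp(x)+\vp(x_*)-\vp(y)-\vp(z)$ and
\begin{gather*}
\cK^\ep_\lambda[\vp]=W_{\Phi^\ep_\lambda}\,\Delta\vp,\qquad
\cJ^\ep_\lambda[\vp](y,z)=\frac12\int_0^{y+z}\cK^\ep_\lambda[\vp](x,y,z)\sqrt x\dd x,\\
L[\vp](y,z)=\frac{4\pi}{\sqrt{y\vee z}}\Big(\frac23\big(\vp''(y)+\vp''(z)\big)(y\wedge z)-\big(\vp'(y)-\vp'(z)\big)\operatorname{sgn}(y-z)\Big).
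\end{gather*}
These kernels are extended continuously to points where a variable vanishes. This is the usual isotropic formulation; see \cite{Lu,CL,HLP}.

\begin{definition}
Let $F_t$, $t\ge0$, be nonnegative Borel measures on $\Rp$ whose mass and first moment are finite and independent of $t$. They form an \emph{isotropic weak solution of Eq.(FD) or Eq.(BE)} if, for all $\vp\in C_c^2(\Rp)$ and $t\geq0$,
\begin{equation}\label{iso}
\int\vp\dd F_t-\int\vp\dd F_0=\int_0^t\Big(\int\cJ^\ep_\lambda[\vp]\dd F_s^{\otimes2}+\lambda\ep^3\int\cK^\ep_\lambda[\vp]\dd F_s^{\otimes3}\Big)\dd s .
\end{equation}
For Eq.(FD) one also requires $\mathrm dF_t=f(t,x)\sqrt x\dd x$ with $0\le f\le\ep^{-3}$. They form an \emph{isotropic weak solution of Eq.(FPL)} if, for all such $\vp$, the function $t\mapsto\int\vp\dd F_t$ is $C^1$ on $[0,\infty)$ with derivative $\int L[\vp]\dd F_t^{\otimes2}$.
\end{definition}

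Both of the next theorems assert that, for all $t\ge0$ and $\vp\in C_c^2(\Rp)$,
\begin{equation}\label{c4}
\begin{gathered}
\lim_{\cE\ni\ep\to0}\int\cJ^\ep_\lambda[\vp]\dd(F_t^\ep)^{\otimes2}=\int L[\vp]\dd F_t^{\otimes2},\\
\lim_{\ep\to0}\ep^3\int\cK^\ep_\lambda[\vp]\dd(F_t^\ep)^{\otimes3}=0 .
\end{gathered}
\end{equation}

\begin{theorem}[From Eq.(FD) to Eq.(FPL)]\label{T2}
Assume {\rm(A1)} and {\rm(A2)}. Let $\mathrm dF^\ep_t=f^\ep(t,x)\sqrt x\dd x$ be isotropic weak solutions of Eq.(FD) with
\[
\sup_\ep\int f_0^\ep(1+x+|\log f_0^\ep|)\sqrt x\dd x<\infty .
\]
Suppose that the entropy $\int[f^\ep\log f^\ep+\ep^{-3}(1-\ep^3f^\ep)\log(1-\ep^3f^\ep)]\dd v$ never exceeds its initial value, as is the case when the entropy identity holds. Every sequence $\ep_j\to0$ has a subsequence $\cE$ along which $f^\ep(t)\rightharpoonup f(t)$ in $L^1(\sqrt x\dd x)$ for all $t\ge0$. The limit $\mathrm dF_t=f(t,x)\sqrt x\dd x$ is an isotropic weak solution of Eq.(FPL), and \eqref{c4} holds.
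\end{theorem}

\begin{theorem}[From Eq.(BE) to Eq.(FPL)]\label{T3}
Assume {\rm(A1)} and {\rm(A2)}. Let $F_t^\ep$ be isotropic weak solutions of Eq.(BE) with $\sup_\ep\int(1+x)\dd F_0^\ep<\infty$. Every sequence $\ep_j\to0$ has a subsequence $\cE$ along which $F^\ep_t\to F_t$ narrowly for all $t\ge0$. The limit is an isotropic weak solution of Eq.(FPL), and \eqref{c4} holds.
\end{theorem}

Here we keep three devices of \cite{HLP}: subtracting a multiple of $|v|^2$ from the test function, treating the interference term by reflection, and exploiting the cancellation under $x\leftrightarrow y$ in the cubic term. The quadratic term reduces to the expansion already made for Theorem \ref{T1}. The cubic term reduces to one pointwise bound.

\subsection{Organization of the paper}
Section 2 contains the Taylor expansion, and Section 3 proves Theorem \ref{T1}. Section 4 treats the isotropic kernels, and Section 5 proves Theorems \ref{T2} and \ref{T3}. The Appendix records two elementary facts about projection gradients.

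\section{Preliminaries for the convergence from Eq.(MB) to Eq.(FPL)}

\subsection{Change of variables}
Fix $X$ with $u\ne0$. Write $\pm\omega=\tau n+\sqrt{1-\tau^2}\,\sigma$, where $\tau\in[0,1]$ and $\sigma$ lies on the unit circle orthogonal to $n$. For functions of $k$ we then have
\[
k=\tau|u|\big(\tau n+\sqrt{1-\tau^2}\,\sigma\big),\qquad |u\cdot\omega|\dd\omega=2|u|\,\tau\dd\tau\dd\sigma .
\]
The \emph{reflection} $(\tau,\sigma)\mapsto(\sqrt{1-\tau^2},-\sigma)$ preserves this measure. It sends $k$ to $u-k$, and so exchanges $v'$ and $v_*'$. Hence, against any function symmetric in $v'$ and $v_*'$, we may replace $B_0^\ep$ by
\[
b^\ep=2\ep^{-4}|k|\,\hp(|k|/\ep)^2 .
\]
This applies to $D^\ep(f)$ and to $(Q_0^\ep(f),\psi)$.

Let $\langle\cdot\rangle$ denote the mean over $\sigma$. Substituting $|k|=\tau|u|=\ep r$ gives
\begin{equation}\label{cov}
\int_{\bS^2}b^\ep g(k)\dd\omega=\frac4{|u|}\int_0^{|u|/\ep}\frac{\langle g\rangle}{|k|^2}\,\varrho(r)\dd r .
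\end{equation}
Since $\langle\sigma\rangle=0$ and $\langle\sigma\otimes\sigma\rangle=\frac12\Pi$, we also have
\begin{equation}\label{mom}
\langle k\rangle=|k|^2\frac n{|u|},\qquad \langle k\otimes k\rangle=|k|^2\big(\tfrac12\Pi+O(\tau^2)\big).
\end{equation}
Finally, for fixed $\omega$ the map $X\mapsto X'$ is a linear isometric involution of $\R^6$. It changes $k$ into $-k$ and leaves $b^\ep$ unchanged.

\subsection{Line integrals along a collision}
Call $\Xi\in C^1(\R^6;\R^3)$ \emph{admissible} if it vanishes on $\{u=0\}$ and the matrix $M=(\tn_j\Xi_i)$ is bounded and uniformly continuous. Put
\[
\kappa=\kappa(X)=\sup_{|\widetilde X|\le|X|}|M(\widetilde X)|,
\]
where $|M|$ is the operator norm. Direct differentiation gives
\begin{equation}\label{div}
\tn\cdot(\Pi\Xi)=\Pi:M-4\,\frac{n\cdot\Xi}{|u|}.
\end{equation}
Define
\[
\Delta_\Xi(X,\omega)=-\int_0^1k\cdot\Xi(X_s)\dd s,\qquad X_s=(v-sk,\,v_*+sk).
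\]
The involution $X\mapsto X'$ reverses the segment, so it \emph{changes the sign of} $\Delta_\Xi$. If $D^2\psi$ is bounded and uniformly continuous, then $\Xi_\psi:=\nabla\psi(v)-\nabla\psi(v_*)$ is admissible, and
\begin{equation}\label{grad}
\Delta_{\Xi_\psi}=\psi'+\psi_*'-\psi-\psi_* .
\end{equation}
We need the first two moments of $\Delta_\Xi$ and their limits:
\begin{align*}
P^\ep[\Xi]&=\frac12\int_{\bS^2}b^\ep\langle\Delta_\Xi\rangle\dd\omega,& P[\Xi]&=\frac{\tn\cdot(\Pi\Xi)}{2|u|},\\
N^\ep[\Xi]&=\frac14\int_{\bS^2}b^\ep\Delta_\Xi^2\dd\omega,& N[\Xi]&=\frac{|\Pi\Xi|^2}{2|u|}.
\end{align*}
Set $\theta(s)=\int_0^\infty\min(1,sr)\varrho(r)\dd r$. Then $\theta\le1$, and $\theta(s)\to0$ as $s\to0$.

\begin{lemma}\label{taylor}
Let $\Xi$ be admissible and $u\neq0$. Then:
\begin{itemize}
\item[(a)] $|\Xi|\le\frac12\kappa|u|$, $\ |\Delta_\Xi|\le\frac12\kappa|u||k|$ and $\ |\langle\Delta_\Xi\rangle|\le C\kappa|k|^2$.
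\item[(b)] $N^\ep+N\le C\kappa^2|u|$ and $\ |N^\ep-N|\le C\kappa^2(1+|u|)\,\theta(\ep)$.
\item[(c)] $|P^\ep|+|P|\le C\kappa/|u|$, and $P^\ep\to P$ uniformly on $\{|u|\ge\delta\}$ for each $\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating $M$ from $(w/2,w/2)$ to $X$ gives $|\Xi|\le\frac12\kappa|u|$. By convexity, $|X_s|\le|X|$ and the relative velocity of $X_s$ has length at most $|u|$. This gives the bound on $\Delta_\Xi$.

Let $\mu$ be a bounded modulus of continuity of $M$. By Taylor's formula,
\begin{align*}
\Delta_\Xi&=-k\cdot\Xi(X)+\int_0^1(1-s)\,k\cdot M(X_s)k\dd s\\
&=-k\cdot\Xi(X)+\tfrac12k\cdot M(X)k+O\big(|k|^2\min\{\kappa,\mu(2|k|)\}\big).
\end{align*}
Average this identity and its square over $\sigma$. Using \eqref{mom}, \eqref{div} and $|k|=\tau|u|$, we get
\begin{align*}
|k|^{-2}\langle\Delta_\Xi\rangle&=\tfrac14\tn\cdot(\Pi\Xi)+O\big(\kappa\tau+\min\{\kappa,\mu(2|k|)\}\big),\\
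|k|^{-2}\langle\Delta_\Xi^2\rangle&=\tfrac12|\Pi\Xi|^2+O\big(\kappa^2|u||k|\big).
\end{align*}
The right sides are $O(\kappa)$ and $O(\kappa^2|u|^2)$. This completes (a) and, by \eqref{cov}, gives the first bounds in (b) and (c).

Now insert the two expansions in \eqref{cov} and use $\int\varrho=1$. Including the missing range $r>|u|/\ep$ in the error, we obtain
\begin{align*}
|N^\ep-N|&\le C\kappa^2\int_0^\infty\min(\ep r,|u|)\varrho(r)\dd r\le C\kappa^2(1+|u|)\theta(\ep),\\
|P^\ep-P|&\le\frac C{|u|}\Big(\kappa\,\theta(\ep/|u|)+\int_0^\infty\mu(2\ep r)\varrho(r)\dd r\Big).
\end{align*}
The last integral tends to zero by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Write $G^\ep=f^\ep f^\ep_*$, $G^{\ep\prime}=G^\ep(t,X')$ and $D^\ep(t)=D^\ep(f^\ep(t))$. The conservation laws, the entropy inequality and \eqref{ent} give a constant $C_0$, independent of $\ep$, such that
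\begin{equation}\label{apriori}
\sup_{t\ge0}\int f^\ep(1+|v|^2+|\log f^\ep|)\dd v+\int_0^\infty D^\ep(t)\dd t\le C_0 .
\end{equation}

\medskip\noindent{\bf Step 1. The basic inequality and compactness.}
For admissible $\Xi$, set
\[
J^\ep_t[\Xi]=\frac14\int_{\R^6\times\bS^2}b^\ep\,(G^\ep-G^{\ep\prime})\,\Delta_\Xi .
\]
The logarithmic mean is at most the arithmetic mean, so $(a-b)^2\le\frac12(a+b)\Gamma(a,b)$. The Cauchy--Schwarz inequality and the involution $X\mapsto X'$ therefore give
\begin{equation}\label{CS}
\begin{aligned}
\Big(\frac14\int b^\ep|G^\ep-G^{\ep\prime}||\Delta_\Xi|\Big)^2
&\le D^\ep(t)\cdot\frac18\int b^\ep(G^\ep+G^{\ep\prime})\Delta_\Xi^2\\
&=D^\ep(t)\int G^\ep N^\ep[\Xi]\dd X .
\end{aligned}
\end{equation}
By Lemma \ref{taylor}(b), the last integral is at most $CC_0^2\|\kappa\|_\infty^2$. Thus $J_t^\ep[\Xi]$ converges absolutely for almost every $t$.

By \eqref{grad}, $J_t^\ep[\Xi_\psi]=(Q_0^\ep(f^\ep),\psi)$ for $\psi\in C_c^2$. Hence the functions $t\mapsto\int\psi f^\ep(t)$ are $\frac12$-H\"older continuous, uniformly in $\ep$. Apply the Arzel\`a--Ascoli theorem to countably many $\psi$ that are dense in $C_c$, and use the weak compactness provided by \eqref{apriori}. We obtain a subsequence $\cE$ and a limit $f$ such that \eqref{c1} holds for every $T$. The limit is weakly continuous in time, so it has a jointly measurable version. It belongs to $\mathcal F$ by lower semicontinuity and \eqref{ent}. From now on $\ep\to0$ along $\cE$.

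Put $G=ff_*$ and $S=\sqrt{G/|u|}$. Narrow convergence is preserved by products, and second moments are bounded. Therefore, for every $t$,
\begin{equation}\label{prod}
\int G^\ep h\dd X\to\int Gh\dd X\qquad\text{if $h$ is continuous and }h=O(1+|X|).
\end{equation}

\medskip\noindent{\bf Step 2. Two limits.}
Fix $T>0$, and let $\|\cdot\|$ be the norm of $L^2(\Omega_T;\R^3)$. Consider fields $\Xi=\Xi_0+\Xi_\psi$ with $\Xi_0\in C_c^\infty(\Omega_T;\R^3)$ and $\psi\in C_c^2(\R^3)$. They are admissible for each $t$, with $\kappa$ bounded uniformly. Set
\[
\Lambda^\ep[\Xi]=\int_0^TJ^\ep_t[\Xi(t,\cdot)]\dd t .
\]

The function $N[\Xi]$, extended by zero to $u=0$, is continuous and grows at most linearly. By Lemma \ref{taylor}(b), \eqref{prod} and dominated convergence in $t$,
\[
\int_0^T\!\!\int G^\ep N^\ep[\Xi]\to\int_0^T\!\!\int G\,N[\Xi]=\tfrac12\|S\Pi\Xi\|^2 .
\]
Hence \eqref{CS} yields, for each such $\Xi$,
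\begin{equation}\label{key1}
|\Lambda^\ep[\Xi]|^2\le\Big(\int_0^TD^\ep(t)\dd t\Big)\Big(\tfrac12\|S\Pi\Xi\|^2+o(1)\Big).
\end{equation}

Next let $\Xi\in C_c^\infty(\Omega_T;\R^3)$. Choose $\delta>0$ such that $\Xi=0$ for $|u|<\delta$. Then $\Delta_\Xi$, $P^\ep[\Xi]$ and $P[\Xi]$ also vanish for $|u|<\delta$. For $\eta>0$, formula \eqref{cov} and Lemma \ref{taylor}(a) give $\int_{|k|>\eta}b^\ep|\Delta_\Xi|\dd\omega\le2\kappa/\eta$. So on $\{|k|>\eta\}$ we may separate $G^\ep$ from $G^{\ep\prime}$ and use the antisymmetry of $\Delta_\Xi$:
\[
\frac14\int_{|k|>\eta}b^\ep(G^\ep-G^{\ep\prime})\Delta_\Xi
=\int G^\ep\Big(\frac12\int_{|k|>\eta}b^\ep\langle\Delta_\Xi\rangle\dd\omega\Big)\dd X .
\]
Let $\eta\to0$. The left side is dominated by means of \eqref{CS}. On the right, the inner integral is bounded by $C\kappa/\delta$, by Lemma \ref{taylor}(a). Thus $J^\ep_t[\Xi]=\int G^\ep P^\ep[\Xi]$ for almost every $t$. Since $P[\Xi]$ is continuous with compact support, Lemma \ref{taylor}(c) and \eqref{prod} give
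\begin{equation}\label{key2}
\Lambda^\ep[\Xi]\to\Lambda[\Xi]:=\frac12\int_{\Omega_T}S^2\,\tn\cdot(\Pi\Xi)\qquad\text{for }\Xi\in C_c^\infty(\Omega_T;\R^3).
\end{equation}

\medskip\noindent{\bf Step 3. The projection gradient and the entropy inequality.}
Let $\mathcal D_T=\liminf\int_0^TD^\ep\dd t\le C_0$. By \eqref{key1} and \eqref{key2},
\[
|\Lambda[\Xi]|^2\le\tfrac12\mathcal D_T\|S\Pi\Xi\|^2\qquad\text{for }\Xi\in C_c^\infty(\Omega_T;\R^3).
\]
So $\Lambda[\Xi]$ is a bounded linear functional of $S\Pi\Xi$. By the Riesz theorem there is a field $Z$, in the $L^2$-closure of the fields $S\Pi\Xi$, such that
\begin{equation}\label{riesz}
\Lambda[\Xi]=-\int_{\Omega_T}SZ\cdot\Xi,\qquad 2\|Z\|^2\le\mathcal D_T .
\end{equation}
Because it lies in this closure, $Z$ is orthogonal to $u$ and vanishes almost everywhere on $\{S=0\}$.

The identity in \eqref{riesz} says that $\Pi\tn(S^2)=2SZ$ as distributions on $\Omega_T$. The chain rule, Lemma \ref{app}(a), and the relation $\Pi\tn|u|=0$ now give
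\begin{equation}\label{grads}
\Pi\tn S=Z,\qquad \Pi\tn G=2|u|SZ
\end{equation}
as distributions on $\Omega_T$. In particular, the fields $Z$ obtained for different $T$ agree.

We have $S\le G+|u|^{-1}$ and $\int_{\Omega_T}|u|^2S^2=\int_{\Omega_T}|u|G<\infty$. Hence $S$, $G$, $Z$ and $|u|SZ$ are all locally integrable on $[0,\infty)\times\R^6$. By Lemma \ref{app}(b), \eqref{grads} holds in the sense of Definition \ref{wpg}.

Consequently $\int_0^TD_L(f)\dd t=2\|Z\|^2\le\mathcal D_T\le C_0$, which is property (ii) of an $H$-solution. Moreover,
\[
H(f(T))+\int_0^TD_L(f)\dd t\le\liminf H(f^\ep(T))+\liminf\int_0^TD^\ep\dd t\le\liminf H(f_0^\ep).
\]
This is \eqref{c3}.

\medskip\noindent{\bf Step 4. The limit equation.}
Let $\psi\in C_c^2(\R^3)$. Since $|\Xi_\psi|\le\|D^2\psi\|_\infty|u|$, the field $\Xi_\psi$ belongs to $L^2(\Omega_T,S^2\dd X\dd t)$. The weight is a Radon measure on the open set $\Omega_T$, so $C_c^\infty(\Omega_T;\R^3)$ is dense in this space.

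For $\Xi$ in this dense class, apply \eqref{key1} to $\Xi_\psi-\Xi$, and apply \eqref{key2} and \eqref{riesz} to $\Xi$. This gives
\[
\limsup_{\ep\to0}\Big|\Lambda^\ep[\Xi_\psi]+\int_{\Omega_T}SZ\cdot\Xi_\psi\Big|\le2\sqrt{C_0}\,\|S(\Xi_\psi-\Xi)\| .
\]
The right side can be made arbitrarily small. By \eqref{grads}, $-\int SZ\cdot\Xi_\psi\dd X=(Q_L(f),\psi)$. So we have proved \eqref{c2}, and with \eqref{c1} we obtain
\begin{equation}\label{eq}
\int\psi f(T)-\int\psi f(0)=-\int_{\Omega_T}SZ\cdot\Xi_\psi=\int_0^T(Q_L(f),\psi)\dd t .
\end{equation}
The integrals converge absolutely, so property (iii) holds.

\medskip\noindent{\bf Step 5. Conservation laws and initial entropy.}
Conservation of mass and momentum passes to the limit by \eqref{c1} and the energy bound. For the energy, take $\psi_R=|v|^2\zeta(v/R)$ in \eqref{eq}, where $\zeta\in C_c^\infty$ equals $1$ near the origin. The Hessians of $\psi_R$ are bounded uniformly in $R$. Thus $|\Xi_{\psi_R}|\le C_\zeta|u|$, and $\Xi_{\psi_R}\to2u$ pointwise as $R\to\infty$. Since $|u|SZ\in L^1(\Omega_T)$ and $Z\cdot u=0$, dominated convergence gives conservation of energy. Hence $f$ is an $H$-solution.

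Finally, make the additional assumption of the theorem. Then $f(0)=f_0$ by \eqref{c1}. Put $h^\ep=|f_0^\ep-f_0|$ and $\Theta(s)=s\log^+s$, so that $\int\Theta(2h^\ep)\to0$. Since $f_0^\ep\le2\max(f_0,h^\ep)$,
\[
\Theta(2f_0)+\Theta(2h^\ep)-f_0^\ep\log f_0^\ep\ge0 .
\]
Apply Fatou's lemma to these functions along a subsequence of $\cE$ on which $h^\ep\to0$ almost everywhere. It gives $\liminf_{\cE}H(f_0^\ep)\le H(f_0)$, and \eqref{c3} completes the proof. \qed

\section{Preliminary lemmas for isotropic functions}

In this section (A1) and (A2) hold, $\lambda=\pm1$ and $\vp\in C_c^2(\Rp)$. Let $\E_{y,z}$ denote the mean over the two spheres $|v|^2=2y$ and $|v_*|^2=2z$.

\subsection{The reduction formula}
The following identities underlie the isotropic formulation and are known \cite{CL}. We include the computation.

\begin{lemma}\label{red}
Let $y,z>0$, $\Phi\in C_b(\Rp^2)$ and $h\in C(\Rp)$. Then
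\[
\int_0^{y+z}W_\Phi\,h(x)\sqrt x\dd x=4\pi\sqrt2\;\E_{y,z}\int_{\bS^2}|u\cdot\omega|\,\Phi(|k|,|u-k|)\,h(|v'|^2/2)\dd\omega .
\]
Moreover, $W_\Phi(x,y,z)=W_{\check\Phi}(x,z,y)$ for $x>0$, where $\check\Phi(r_1,r_2)=\Phi(r_2,r_1)$.
\end{lemma}

\begin{proof}
By rotation invariance we may fix $\omega=e_3$, at the cost of a factor $4\pi$. Write $v=\sqrt2(p,\alpha)$ and $v_*=\sqrt2(q,\beta)$, with $p,q\in\R^2$. Under $\E_{y,z}$, the variables $\alpha\in[-\sqrt y,\sqrt y]$, $\beta\in[-\sqrt z,\sqrt z]$ and the angle $\vartheta$ between $p$ and $-q$ are independent and uniform. By symmetry we restrict to $s=\beta-\alpha>0$, at the cost of a factor $2$.

The collision exchanges $\alpha$ and $\beta$, so $x=|v'|^2/2=y-\alpha^2+\beta^2$. Therefore
\begin{gather*}
\beta=\frac{x-y+s^2}{2s},\qquad \mathrm dx\dd s=2s\dd\alpha\dd\beta,\\
|u\cdot\omega|=|k|=\sqrt2s,\qquad |u-k|=\sqrt2|p-q|=\sqrt2Y .
\end{gather*}
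The constraints $\alpha^2\le y$ and $\beta^2\le z$ become $s\in I(x,y)$ and $s\in I(x_*,z)$. So the mean equals $(2yz)^{-1/2}\iiint\Phi h\dd\vartheta\dd s\dd x$, which is the first claim.

Exchanging $v$ with $v_*$ and then applying the reflection of Section 2.1 shows that the mean is unchanged under $(\Phi,y,z)\mapsto(\check\Phi,z,y)$. The second claim follows, since $h$ is arbitrary and $W_\Phi$ is continuous in $x>0$.
\end{proof}

\subsection{The quadratic and the cubic terms}

\begin{lemma}\label{quad}
As $\ep\to0$, $\cJ^\ep_\lambda[\vp]\to L[\vp]$ uniformly on $\Rp^2$.
\end{lemma}

\begin{proof}
By continuity we may assume that $y,z>0$ and $y\ne z$. Let $\psi(v)=\vp(|v|^2/2)-\vp'(0)|v|^2/2$ and $\Xi=\Xi_\psi$. This field is admissible, and $\kappa(X)\le C_\vp\min(1,|X|^2)$. Since $|v|^2$ is a collision invariant, \eqref{grad} and Lemma \ref{red} give
\begin{gather*}
\cJ^\ep_\lambda[\vp]=4\pi\sqrt2\;\E_{y,z}\big(P^\ep[\Xi]+\lambda E^\ep\big),\\
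E^\ep=\ep^{-4}\int_{\bS^2}|u\cdot\omega|\,\hp(|k|/\ep)\,\hp(|u-k|/\ep)\,\langle\Delta_\Xi\rangle\dd\omega .
\end{gather*}
Here $\Delta_\Xi$ is invariant under the reflection, and $|k|^2+|u-k|^2=|u|^2$. So Lemma \ref{taylor}(a) gives
\[
|\langle\Delta_\Xi\rangle|\le C\kappa\min(|k|^2,|u-k|^2)\le 2C\kappa\,|k|^2|u-k|^2/|u|^2 .
\]
Apply $2|ab|\le a^2+b^2$ to $a=|k|^2\hp(|k|/\ep)$ and $b=|u-k|^2\hp(|u-k|/\ep)$. The reflection and \eqref{cov} then give
\[
|E^\ep|\le\frac{C\kappa}{|u|^2}\int_{\bS^2}b^\ep|k|^4\dd\omega\le\frac{C\kappa}{|u|}\,\theta(\ep/|u|).
\]
By Lemma \ref{taylor}(c), the error $e^\ep=P^\ep[\Xi]+\lambda E^\ep-P[\Xi]$ is thus bounded by $C\kappa/|u|$, and it tends to zero uniformly on $\{|u|\ge\delta\}$.

Let $R_1>R_2$ be the radii of the two spheres. Under $\E_{y,z}$, the variable $\ell=|u|$ has density $\ell/(2R_1R_2)$ on $[R_1-R_2,R_1+R_2]$. In particular $\E_{y,z}|u|^{-3/2}\le2R_1^{-3/2}$. Hence
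\[
\E_{y,z}\big(|e^\ep|1_{|u|<\delta}\big)\le C_\vp\min(1,R_1^2)\,\delta^{1/2}R_1^{-3/2}\le C_\vp\delta^{1/2}.
\]
It follows that $\E_{y,z}\,e^\ep\to0$ uniformly in $(y,z)$.

It remains to compute $\E_{y,z}P[\Xi]$. Use \eqref{div} together with
\[
u\cdot v=y-z+\tfrac12|u|^2,\qquad u\cdot v_*=y-z-\tfrac12|u|^2,\qquad |\Pi v|=|\Pi v_*|=\frac{|v\times v_*|}{|u|}.
\]
This gives
\[
P[\Xi]=\frac{(\vp''(y)+\vp''(z))|v\times v_*|^2-4(y-z)(\vp'(y)-\vp'(z))}{2|u|^3}.
\]
We have $|v\times v_*|^2=R_1^2R_2^2-\frac14(R_1^2+R_2^2-\ell^2)^2$. Integration in $\ell$ yields
\[
\E_{y,z}\frac1{|u|^3}=\frac1{2R_1|y-z|},\qquad \E_{y,z}\frac{|v\times v_*|^2}{|u|^3}=\frac{2R_2^2}{3R_1}.
\]
Therefore $4\pi\sqrt2\,\E_{y,z}P[\Xi]=L[\vp](y,z)$.
\end{proof}

\begin{lemma}\label{cubic}
The mean of $\cK^\ep_\lambda[\vp]$ over the six permutations of $(x,y,z)$ is bounded in absolute value by $CA_\phi^2\|\vp''\|_\infty\ep^{-2}$. Hence, for every finite measure $F\ge0$,
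\[
\Big|\ep^3\int\cK^\ep_\lambda[\vp]\dd F^{\otimes3}\Big|\le CA_\phi^2\|\vp''\|_\infty F(\Rp)^3\,\ep .
\]
\end{lemma}

\begin{proof}
By continuity we may take $x,y,z$ positive and distinct. Denote them in decreasing order by $m_1>m_2>m_3$. Let $g(r)=\ep^{-2}\hp(r/\ep)$, so that $|g(r)|\le A_\phi/(\ep r)$. Let $W_1$ and $W_2$ be the kernels $W_\Phi$ for $\Phi=g(r_1)^2$ and $\Phi=g(r_1)g(r_2)$, and put $K_i=W_i\Delta\vp$. By Lemma \ref{red} and the Cauchy--Schwarz inequality,
\begin{gather*}
\cK^\ep_\lambda[\vp]=K_1(x,y,z)+K_1(x,z,y)+2\lambda K_2(x,y,z),\\
W_2(x,y,z)^2\le W_1(x,y,z)\,W_1(x,z,y).
\end{gather*}
So it suffices to bound $K_2(x,y,z)$ and $K_1(x,y,z)+K_1(y,x,z)$.

The kernels vanish unless $x<y+z$. In that case the endpoints of $I(x,y)$ and those of $I(x_*,z)$ have the same product, namely $|x-y|$. The two intervals are therefore nested. Their intersection $I$ has length $|I|=2\sqrt{\min(x,y,z,x_*)}\le2\sqrt{m_3}$, and $\int_Is^{-2}\dd s=|I|/|x-y|$. Consequently
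\begin{equation}\label{W}
W_1\le\frac{8\pi^2A_\phi^2}{\ep^2|x-y|\sqrt{m_1m_2}},\qquad |\Delta\vp|\le\|\vp''\|_\infty|x-y||x-z| .
\end{equation}
We also note that
\begin{equation}\label{order}
|x-z|\le m_2\qquad\text{if }x<y+z\text{ and }z\ne m_1 .
\end{equation}
This is clear if $y=m_1$. If $x=m_1$, then $0<x-z<y\le m_2$.

Put $K_0=8\pi^2A_\phi^2\|\vp''\|_\infty\ep^{-2}$. At least one of $y,z$ differs from $m_1$, so \eqref{order} gives $|x-y||x-z|\le m_1m_2$. By \eqref{W},
\[
|K_2|\le K_0\sqrt{|x-y||x-z|/(m_1m_2)}\le K_0 .
\]
If $z\ne m_1$, then \eqref{W} and \eqref{order} bound each of $|K_1(x,y,z)|$ and $|K_1(y,x,z)|$ by $K_0$. If $z=m_1$, then $I=I(x,y)$, so $W_1$ is symmetric in $x$ and $y$. Hence
\begin{align*}
|K_1(x,y,z)+K_1(y,x,z)|&=W_1\,|\vp(z+y-x)+\vp(z+x-y)-2\vp(z)|\\
&\le K_0|x-y|/\sqrt{m_1m_2}\le K_0 .
\end{align*}
This proves the first assertion. The second follows because $F^{\otimes3}$ is invariant under permutations.
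\end{proof}

\section{Proof of Theorem \ref{T2} and Theorem \ref{T3}}

We treat $\lambda=-1$ and $\lambda=+1$ together. The explicit formula shows that $L[\vp]$ is continuous and bounded, and that $|L[\vp]|\le C\|\vp''\|_\infty\sqrt{y\vee z}$. The quantities $\int(1+x)\dd F_t^\ep$ are bounded uniformly in $t$ and $\ep$. By Lemmas \ref{quad} and \ref{cubic}, the integrand in \eqref{iso} therefore equals
\[
\int L[\vp]\dd(F_s^\ep)^{\otimes2}+o(1),
\]
uniformly in $s$. Thus the functions $t\mapsto\int\vp\dd F_t^\ep$ are uniformly Lipschitz for small $\ep$, and the measures $F_t^\ep$ are tight.

The theorems of Arzel\`a--Ascoli and Prokhorov give a subsequence $\cE$ along which $F_t^\ep\to F_t$ narrowly for every $t$. The limit is narrowly continuous in $t$, has constant mass, and has bounded first moment. The product measures also converge narrowly. So \eqref{c4} follows from the two lemmas, and \eqref{iso} becomes
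\[
\int\vp\dd F_t-\int\vp\dd F_0=\int_0^t\!\int L[\vp]\dd F_s^{\otimes2}\dd s .
\]
The inner integral is continuous in $s$, which gives the $C^1$ property.

Now take $\vp_R=x\zeta(x/R)$, where $\zeta\in C_c^\infty(\Rp)$ equals $1$ near $0$. Then $\|\vp_R''\|_\infty\le C_\zeta/R$, so the right side tends to zero as $R\to\infty$. Hence the first moment is conserved. This proves Theorem \ref{T3}.

For Theorem \ref{T2}, use $-s\le(1-s)\log(1-s)\le0$ on $[0,1]$. With the entropy hypothesis it gives
\[
H(f^\ep(t))\le H(f_0^\ep)+\int f_0^\ep\dd v .
\]
By \eqref{ent}, the densities $f^\ep(t)$ are then relatively weakly compact in $L^1$. So $F_t$ has a density, which is weakly continuous in $t$, and the convergence holds weakly in $L^1(\sqrt x\dd x)$. \qed

\section{Appendix: the weak projection gradient}

On $\Omega$ the matrix $\Pi$ is smooth. Hence $\Pi\tn U$ is a well-defined distribution for every $U\in L^1_{loc}(\Omega)$.

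\begin{lemma}\label{app}
{\rm(a)} Let $S\ge0$ and $Z$ belong to $L^2_{loc}(\Omega_T)$, with $Z\perp u$ and $Z=0$ on $\{S=0\}$. If $\Pi\tn(S^2)=2SZ$ as distributions, then $\Pi\tn S=Z$ as distributions.

{\rm(b)} Let $U$ and $V$ be locally integrable on $[0,\infty)\times\R^6$, with $V\perp u$. If $\Pi\tn U=V$ as distributions on $\Omega$, then $V$ is the weak projection gradient of $U$.
\end{lemma}

\begin{proof}
(a) Work in local coordinates $(t,w,|u|,\vartheta_1,\vartheta_2)$, where $\vartheta_1,\vartheta_2$ parametrize $n\in\bS^2$. Then $\partial_{\vartheta_i}=a_i\cdot\tn$, with smooth vectors $a_1,a_2$ spanning $u^\perp$. For $V\perp u$, the identity $\Pi\tn U=V$ is therefore equivalent to $\partial_{\vartheta_i}U=a_i\cdot V$ for $i=1,2$.

These are ordinary weak partial derivatives in $L^1_{loc}$. Mollification in the coordinates shows, as usual, that they obey the chain rule for $C^1$ functions with bounded derivative. Applying it to $U=S^2$ and $s\mapsto\sqrt{s+\eta}$ on $\Rp$, we obtain
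\[
\Pi\tn\sqrt{S^2+\eta}=\frac S{\sqrt{S^2+\eta}}\,Z .
\]
Let $\eta\to0$ and use dominated convergence.

(b) Let $\Psi\in\mathcal T$. By \eqref{div}, the function $\tn\cdot(\Pi\Psi)$ is bounded. Take smooth cutoffs $0\le\chi_j(t,|u|)\le1$ that vanish near $t=0$ and near $u=0$, and tend to $1$ on $\Omega$.

For fixed $j$, the mollifications of $\chi_j\Psi$ are supported in a compact subset of $\Omega$. They converge boundedly and almost everywhere, together with their $u$-derivatives. So \eqref{ibp} holds for $\chi_j\Psi$. Since $\Pi\tn\chi_j=0$, we have $\tn\cdot(\Pi\chi_j\Psi)=\chi_j\tn\cdot(\Pi\Psi)$. Letting $j\to\infty$ gives \eqref{ibp} for $\Psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BP} D. Benedetto, M. Pulvirenti, The classical limit for the Uehling--Uhlenbeck operator, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 2 (2007), 907--920.

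\bibitem{CL} S. Cai, X. Lu, The spatially homogeneous Boltzmann equation for Bose--Einstein particles: rate of strong convergence to equilibrium, \emph{J. Stat. Phys.} 175 (2019); arXiv:1808.04038.

\bibitem{CDW} J. A. Carrillo, M. G. Delgadino, J. Wu, Boltzmann to Landau from the gradient flow perspective, \emph{Nonlinear Anal.} 219 (2022), 112824.

\bibitem{DGH} M. H. Duong, B. Golubkov, Z. He, On a fuzzy Landau equation: Part III. The grazing collision limit, arXiv:2512.04713.

\bibitem{GPTW} M. P. Gualdani, N. Pavlovi\'c, J. Toyota, D. Wynter, From the quantum Boltzmann operator to the quantum Landau operator, arXiv:2511.19823.

\bibitem{HLP} L.-B. He, X. Lu, M. Pulvirenti, On semi-classical limit of spatially homogeneous quantum Boltzmann equation: weak convergence, \emph{Comm. Math. Phys.} 386 (2021); arXiv:2010.01529.

\bibitem{Lu} X. Lu, On isotropic distributional solutions to the Boltzmann equation for Bose--Einstein particles, \emph{J. Stat. Phys.} 116 (2004), 1597--1649.

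\bibitem{N} L. W. Nordheim, On the kinetic method in the new statistics and its application in the electron theory of conductivity, \emph{Proc. Roy. Soc. London Ser. A} 119 (1928), 689--698.

\bibitem{O} F. Otto, The geometry of dissipative evolution equations: the porous medium equation, \emph{Comm. Partial Differential Equations} 26 (2001), 101--174.

\bibitem{UU} E. A. Uehling, G. E. Uhlenbeck, Transport phenomena in Einstein--Bose and Fermi--Dirac gases. I, \emph{Phys. Rev.} 43 (1933), 552--561.

\bibitem{V} C. Villani, On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations, \emph{Arch. Rational Mech. Anal.} 143 (1998), 273--307.

\end{thebibliography}

\end{document}
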